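\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fal}{\operatorname{Fal}}

\begin{document}

\title[Sign vectors and the Colmez conjecture]{Sign vectors and the Colmez conjecture for unitary and dihedral CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

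\begin{abstract}
In this paper, we give short proofs of the theorems of Yang and Yin on the Colmez conjecture for a CM field $E$ containing an imaginary quadratic field. The conjecture is true in signature $(n-1,1)$ and on average in each signature, and in the dihedral case it is equivalent to the conjecture for certain Hecke characters of a real quadratic field. We view a CM type as a vector of signs, so that the error in the conjecture becomes a quadratic form. The eigenvalues of this form measure the errors for Artin characters, and its entries measure the errors for CM types of signature $(n-2,2)$. The equivalence follows at once, for an arbitrary Galois group. In the dihedral case we also obtain one formula, valid for $n$ odd and even, for the $L$-functions of all CM types.
\end{abstract}

\maketitle

\section{Introduction}

In 1993, Colmez \cite{Colmez} proposed a formula for the Faltings height of a CM abelian variety in terms of log derivatives of Artin $L$-functions, extending the Chowla--Selberg formula. It is a theorem for abelian CM fields (\cite{Colmez}, \cite{Obus}). Its average over the CM types of any given CM field is a theorem of Andreatta, Goren, Howard and Madapusi Pera \cite{AGHMP} and of Yuan and Zhang \cite{YZ}. Starting from the averaged formula, Yang and Yin \cite{YY} proved two theorems on individual CM types by computing the relevant class functions. The purpose of this paper is to obtain both from the same starting point with almost no computation. We first state them.

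Let $E=FK$, where $F\subset\R$ is totally real of degree $n$ and $K\subset\C$ is imaginary quadratic, and put $X=\Hom(F,\R)$. The CM types of $E$ are indexed by the subsets $S\subset X$: the member of $\Phi_S$ above $x\in X$ restricts to complex conjugation on $K$ if $x\in S$, and to the identity otherwise. The signature of $\Phi_S$ is $(n-r,r)$, where $r=|S|$.

\begin{theorem}[{\cite[Theorem 1.1]{YY}}]\label{theo:Unitary}
(1) \quad If $|S|\in\{0,1,n-1,n\}$, then $\Phi_S$ satisfies the Colmez conjecture \eqref{eq:ColmezType}.

(2) \quad For each $r$, the average of \eqref{eq:ColmezType} over the CM types of $E$ of signature $(n-r,r)$ is true.
\end{theorem}

Let $F^c$ be the Galois closure of $F$, let $E^c=F^cK$, and let $\rho$ denote complex conjugation. We say that $E$ is of dihedral type if
$$
\Gal(F^c/\Q)=D_{2n}=\langle\sigma,\tau:\ \sigma^n=\tau^2=1,\ \tau\sigma\tau=\sigma^{-1}\rangle .
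$$
In this case we extend $\sigma$ and $\tau$ to $E^c$ so that they fix $K$. The field $F_0=(F^c)^\sigma$ is real quadratic, and it has the Hecke characters
$$
\nu_k:\Gal(E^c/F_0)=\langle\sigma,\rho\rangle\rightarrow\C^\times,\qquad \nu_k(\sigma)=\zeta_n^k,\quad \nu_k(\rho)=-1,
$$
where $\zeta_n=e^{2\pi i/n}$.

\begin{theorem}[{\cite[Theorem 1.2]{YY}}]\label{theo:Dihedral}
For $E$ of dihedral type, the three statements below are equivalent.
\begin{enumerate}
\item Each $\nu_k$ with $1\le k<n/2$ satisfies the Colmez conjecture \eqref{eq:Colmez}.
\item Each CM type of $E$ satisfies the Colmez conjecture \eqref{eq:ColmezType}.
\item Each $\Phi_S$ with $|S|=2$ satisfies the Colmez conjecture \eqref{eq:ColmezType}.
\end{enumerate}
\end{theorem}

The proof in \cite{YY} multiplies out the class function $A_S^0$ of $\Phi_S$ in a group ring, sorts it by conjugacy classes, inverts the character table of $D_{2n}$, and identifies a list of induced characters. This is done once for odd $n$ and once for even $n$, and it leads to a trigonometric linear system. We need none of these steps. We regard $\Phi_S$ as a vector $v_S\in\{\pm1\}^X$ in the real representation $V$ induced from the quadratic character $\chi_{E/F}$. By Schur's lemma, the error in the conjecture for $\Phi_S$ is $\frac1{4n}\langle Tv_S,v_S\rangle$ for a single symmetric matrix $T$. Statement (1) then says that the eigenvalues of $T$ vanish, and (3) says that its entries vanish. This argument works for every $F$ (Theorem \ref{theo:General}), and the dihedral hypothesis serves only to name the constituents of $V$. The explicit decomposition of $A_S^0$, which is the other main result of \cite{YY}, comes out as a by-product (Theorem \ref{theo:Zeta}). It is not used in proving the two theorems above.

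Several of the ideas involved are known. Parenti \cite{Parenti} proved the equivalence of (2) and (3) for every $F$ by extending the group ring calculation of \cite{YY}; he does not treat (1). Lemma \ref{lem:Sign} below is a vector form of an identity used by Zhao \cite[proofs of Propositions 2.3 and 2.4]{Zhao} to reduce the conjecture to pairs of embeddings. The matrix coefficients of $V$ occur in a note of Colmez \cite{ColmezNote}, which relates the span of all the $A_\Phi^0$, with $E$ varying, to the self-dual class functions. Passing from an average to a single Galois orbit of CM types is an idea found in Barquero-Sanchez and Masri \cite{BSM}, and in \cite{YY}, where it is credited to Fres\'an. What we add is the diagonalization of the quadratic form and the comparison of its eigenvalues with its entries.

Section \ref{sect:Review} recalls the conjecture and the two arithmetic theorems that we take as given, as does \cite{YY}. No result proved in \cite{YY}, \cite{Parenti} or \cite{Zhao} is assumed. Section \ref{sect:Rep} describes $V$, Section \ref{sect:Class} expresses $A_S^0$ in terms of $V$, and Section \ref{sect:Proof} proves the theorems in slightly sharper forms.

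\section{The Colmez conjecture}\label{sect:Review}

In this section, we fix notation, with the normalizations of \cite{YY}. Let $G^{\CM}$ be the Galois group over $\Q$ of the compositum of all CM fields in $\C$, with Haar measure of volume $1$. For a locally constant function $f$ on $G^{\CM}$, put
$$
f^\vee(g)=f(g^{-1}),\qquad f^0(g)=\int_{G^{\CM}}f(\gamma g\gamma^{-1})\,d\gamma .
$$
Let $H^{00}$ be the space of locally constant complex class functions $f$ for which $f(g)+f(\rho g)$ is constant. It has a basis formed by the trivial character $\one$ and the characters of the irreducible representations on which $\rho$ acts as $-1$. Their $L$-functions are finite and nonzero at $s=0$ \cite[Chapter I, \S3]{Tate}. Define $Z(s,f)$ by linearity from
$$
Z(s,\theta)=\frac{L'(s,\theta)}{L(s,\theta)}+\frac12\log f_{\mathrm{Art}}(\theta),
$$
where $f_{\mathrm{Art}}(\theta)$ is the conductor of the Artin character $\theta$. A Hecke character, whether it appears in $Z$ or in the conjecture, stands for the character of $G^{\CM}$ induced from it. We also write $Z(s,\zeta_K)=Z(s,\one+\chi_{K/\Q})$.

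Let $\Phi\subset\Hom(E,\C)$ be a CM type of a CM field $E$ of degree $2n$. Identifying $\Phi$ with the indicator function of $\{\gamma:\gamma|_E\in\Phi\}$, one sets
\begin{equation}\label{eq:A}
A_\Phi(g)=(\Phi*\Phi^\vee)(g)=\int_{G^{\CM}}\Phi(\gamma)\Phi(g^{-1}\gamma)\,d\gamma=\frac{|\Phi\cap g\Phi|}{2n}.
\end{equation}
It follows that $A_\Phi^0=(A_\Phi^0)^\vee\in H^{00}$, and that $A^0_\Phi$ depends only on the Galois orbit of $\Phi$. Let $h_{\Fal}(\Phi)$ be $\frac1{2n}$ times the stable Faltings height of an abelian variety of type $(\mathcal O_E,\Phi)$, for the metric $\|\alpha\|^2=|\int\alpha\wedge\bar\alpha|$.

Colmez constructed from periods a linear form on $H^{00}$. We denote it by $h$ after adding the same conductor term as in $Z$. The first result we quote (\cite[Th\'eor\`emes 0.3 and II.2.10]{Colmez}, with the value at $\one$ coming from the period $2\pi i$) is
\begin{equation}\label{eq:Height}
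h_{\Fal}(\Phi)=-h(A_\Phi^0),\qquad h(\one)=\log 2\pi=Z(0,\one).
\end{equation}
The Colmez conjecture for $f\in H^{00}$ is the equality
\begin{equation}\label{eq:Colmez}
h(f)=Z(0,f^\vee).
\end{equation}
The conjecture for a CM type $\Phi$ is the case $f=A_\Phi^0$, that is,
\begin{equation}\label{eq:ColmezType}
h_{\Fal}(\Phi)=-Z(0,A_\Phi^0).
\end{equation}
The second result we quote is the averaged formula (\cite[Theorem A]{AGHMP}, \cite[Theorem 1.1]{YZ}). If $F$ is the maximal totally real subfield of $E$ and $\Phi$ runs over the CM types of $E$, then
\begin{equation}\label{eq:Average}
\frac1{2^n}\sum_\Phi h_{\Fal}(\Phi)=-\frac1{4n}Z(0,\chi_{E/F})-\frac14\log2\pi .
\end{equation}
We measure the error in the conjecture by the linear form
$$
\delta(f)=h(f)-Z(0,f^\vee).
$$
Thus \eqref{eq:Colmez} reads $\delta(f)=0$, \eqref{eq:ColmezType} reads $\delta(A^0_\Phi)=0$, and $\delta(\one)=0$ by \eqref{eq:Height}.

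\section{Unitary CM fields and Artin representations}\label{sect:Rep}

From now on, $E=FK$ is as in the introduction. Write $G=\Gal(E^c/\Q)$ and $\chi=\chi_{K/\Q}$. Let $V=\R^X$, with orthonormal basis $(e_x)_{x\in X}$ and with the orthogonal action
$$
g\,e_x=\chi(g)\,e_{gx},\qquad g\in G.
$$
The lines $\R e_x$ are permuted transitively. The line of the inclusion $F\subset\R$ has stabilizer $\Gal(E^c/F)$, which acts on it by $\chi_{E/F}$. Hence $V$ is induced from $\chi_{E/F}$, and we denote its character by $f_{E/F}$. For $S\subset X$, put
$$
e_S=\sum_{x\in S}e_x,\qquad u=e_X,\qquad v_S=u-2e_S\in\{\pm1\}^X .
$$

Choose an orthogonal decomposition $V=\bigoplus_k W_k$ into subrepresentations that are irreducible over $\R$, with $W_0=\R u$. Let $\theta_k$ be the character of $W_k$, and let $P_k$ be the orthogonal projection onto $W_k$. Since $\rho$ acts as $-1$, each $\theta_k$ lies in $H^{00}$, and
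\begin{equation}\label{eq:Sum}
\theta_0=\chi,\qquad \sum_k\theta_k=f_{E/F}.
\end{equation}

Suppose that $E$ is of dihedral type. The group $\Gal(F^c/F)$ has order $2$ and is not normal in $D_{2n}$, so it does not lie in $\langle\sigma\rangle$. We may therefore take $\tau$ to be its generator, and identify $\Z/n$ with $X$ by $j\mapsto\sigma^j|_F$.

\begin{lemma}\label{lem:Dihedral}
Let $E$ be of dihedral type. For $0\le k\le n/2$, one may take as $W_k$ the span of the real and imaginary parts of $w_k=\sum_{j\in\Z/n}\zeta_n^{-jk}e_j$. For $1\le k<n/2$, the character $\theta_k$ is induced from $\nu_k$.
\end{lemma}

\begin{proof}
The $w_k$ with $k\in\Z/n$ form an orthogonal basis of the Hermitian space $\C^X$. From $\sigma e_j=e_{j+1}$ and $\tau e_j=e_{-j}$ we get
$$
\sigma w_k=\zeta_n^kw_k,\qquad \rho w_k=-w_k,\qquad \tau w_k=w_{-k}=\overline{w_k}.
$$
So the $W_k$ are $G$-stable and decompose $V$ orthogonally. If $k=0$ or $k=n/2$, then $W_k$ is a line. Otherwise $W_k\otimes\C=\C w_k\oplus\C\tau w_k=\Ind_{\langle\sigma,\rho\rangle}^G\nu_k$, and the plane $W_k$ is irreducible because $\sigma$ has no real eigenvalue on it.
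\end{proof}

For even $n$, the remaining character $\theta_{n/2}$ is the quadratic character sending $\sigma,\tau,\rho$ to $-1,1,-1$.

\section{Class functions of CM types}\label{sect:Class}

In this section, we express $A_S=A_{\Phi_S}$ through the vector $v_S$. We then average in two ways, first over $S$ and then over conjugation.

\subsection{The general case}

\begin{lemma}\label{lem:Sign}
For $S\subset X$ and $g\in G$, one has
$$
A_S(g)=\frac14+\frac1{4n}\langle gv_S,v_S\rangle .
$$
\end{lemma}

\begin{proof}
An embedding of $E$ is a pair $(x,\epsilon)\in X\times\{\pm1\}$, where $\epsilon=1$ means the identity on $K$, and $g(x,\epsilon)=(gx,\chi(g)\epsilon)$. So $\Phi_S$ is the graph of $v_S:X\to\{\pm1\}$, and $g\Phi_S$ is the graph of $gv_S$. Two sign vectors $v,w$ agree in $\frac12(n+\langle v,w\rangle)$ places. Now apply \eqref{eq:A}.
\end{proof}

\begin{corollary}\label{cor:Mean}
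The mean of $A_S^0$, either over all subsets of $X$ or over those of size $r$, is
\begin{equation}\label{eq:Mean}
\frac14\one+\Bigl(\frac14-p\Bigr)\chi+\frac pn f_{E/F}.
\end{equation}
Here $p=\frac14$ in the first case, and $p=p_r=\frac{r(n-r)}{n(n-1)}$ in the second (with $p_r=0$ if $n=1$).
\end{corollary}

\begin{proof}
For $x\ne y$, the proportion of the sets $S$ that contain $x$ but not $y$ is $p$. So the mean of $v_S(x)v_S(y)$ is $1-4p$ for $x\neq y$, and it is $1$ for $x=y$. The mean of $\langle gv_S,v_S\rangle$ is therefore
$$
(1-4p)\langle gu,u\rangle+4p\sum_x\langle ge_x,e_x\rangle=(1-4p)\,n\chi(g)+4p\,f_{E/F}(g).
$$
By Lemma \ref{lem:Sign}, the mean of $A_S$ is \eqref{eq:Mean}. This is a class function, so it is also the mean of $A_S^0$.
\end{proof}

\begin{proposition}\label{prop:Schur}
For $S\subset X$, one has
$$
A_S^0=\frac14\one+\frac1{4n}\sum_k\frac{\langle P_kv_S,v_S\rangle}{\dim W_k}\,\theta_k .
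$$
\end{proposition}

\begin{proof}
Fix $g\in G$, and let $M$ be the mean over $\gamma\in G$ of the operators $\frac12\gamma(g+g^{-1})\gamma^{-1}$ on $V$. As $G$ acts orthogonally, $M$ is symmetric, and Lemma \ref{lem:Sign} gives $A_S^0(g)=\frac14+\frac1{4n}\langle Mv_S,v_S\rangle$. The operator $M$ preserves each $W_k$ and commutes with $G$. It has a real eigenvalue on $W_k$, whose eigenspace is $G$-stable, so it is a scalar on $W_k$. Taking the trace shows that the scalar is $\theta_k(g)/\dim W_k$.
\end{proof}

\subsection{The dihedral case}
The next formula takes the place of \cite[Theorems 4.3 and 4.6]{YY}. It is not needed in Section \ref{sect:Proof}.

\begin{theorem}\label{theo:Zeta}
Let $E$ be of dihedral type, and let $S\subset\Z/n$ have $r$ elements. Then
$$
Z(s,A_S^0)=\frac14Z(s,\zeta_K)-\frac{r(n-r)}{n^2}Z(s,\chi)
+\frac1{n^2}\sum_{1\le k\le n/2}\Bigl|\sum_{j\in S}\zeta_n^{jk}\Bigr|^2Z(s,\theta_k),
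$$
where $Z(s,\theta_k)=Z(s,\nu_k)$ for $1\le k<n/2$.
\end{theorem}

\begin{proof}
The vectors $w_{\pm k}$ of Lemma \ref{lem:Dihedral} have squared length $n$, and $v_S$ is real. So
$$
\frac{\langle P_kv_S,v_S\rangle}{\dim W_k}=\frac1n\Bigl|\sum_{j\in\Z/n}v_S(j)\zeta_n^{jk}\Bigr|^2 .
$$
The inner sum is $n-2r$ for $k=0$, and $-2\sum_{j\in S}\zeta_n^{jk}$ otherwise. Substitute this in Proposition \ref{prop:Schur}, and use $(n-2r)^2=n^2-4r(n-r)$.
\end{proof}

\begin{remark}
For odd $n$, expanding the squares and collecting their diagonal terms by \eqref{eq:Sum} gives \cite[Theorem 4.3]{YY}. For even $n$, our formula corrects Theorem 4.6 of the arXiv version of \cite{YY}. When $r=1$, the combination of characters printed there has value $\frac12+\frac1n+\frac3{2n^2}$ at the identity, whereas $A_S^0(1)=\frac12$ by \eqref{eq:A}.
\end{remark}

\section{Proofs of the main theorems}\label{sect:Proof}

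\subsection{The unitary case}
In this subsection, $F$ is any totally real field. We prove Theorem \ref{theo:Unitary} together with the value of the height, as in \cite[Theorem 5.2]{YY}.

\begin{theorem}\label{theo:Signature}
For $0\le r\le n$, the means of $h_{\Fal}(\Phi_S)$ and of $-Z(0,A_S^0)$ over the sets $S$ of size $r$ are both equal to
$$
-\frac14Z(0,\zeta_K)+p_rZ(0,\chi)-\frac{p_r}{n}Z(0,\chi_{E/F}).
$$
If $r\in\{0,1,n-1,n\}$, the same is true for each such $S$ separately.
\end{theorem}

\begin{proof}
By \eqref{eq:Height} and Corollary \ref{cor:Mean} with $p=\frac14$, the averaged formula \eqref{eq:Average} says that $\delta(f_{E/F})=0$. The case $F=\Q$ gives $\delta(\chi)=0$. Thus
\begin{equation}\label{eq:Known}
\delta(\one)=\delta(\chi)=\delta(f_{E/F})=0 .
\end{equation}
So $\delta$ also kills \eqref{eq:Mean} for $p=p_r$, which is the first claim. For the four listed values of $r$, the CM types with $|S|=r$ are Galois conjugate, because $\Gal(E^c/K)$ is transitive on $X$. They therefore have the same $A_S^0$ and the same height.
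\end{proof}

\begin{theorem}\label{theo:General}
For any $E=FK$, the three statements below are equivalent.
\begin{enumerate}
\item Each $\theta_k$ satisfies the Colmez conjecture \eqref{eq:Colmez}.
\item Each CM type of $E$ satisfies the Colmez conjecture \eqref{eq:ColmezType}.
\item Each $\Phi_S$ with $|S|=2$ satisfies the Colmez conjecture \eqref{eq:ColmezType}.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $\langle\ ,\ \rangle$ bilinearly to $\C^X$, and consider the symmetric matrix
$$
T=(T_{xy})_{x,y\in X}=\sum_k\frac{\delta(\theta_k)}{\dim W_k}\,P_k .
$$
Statement (1) means that $T=0$. By \eqref{eq:Known}, we have $\delta(\one)=0$ and $Tu=\delta(\chi)u=0$. Since $v_S=u-2e_S$, Proposition \ref{prop:Schur} gives
\begin{equation}\label{eq:Error}
\delta(A_S^0)=\frac1{4n}\langle Tv_S,v_S\rangle=\frac1n\langle Te_S,e_S\rangle=\frac1n\sum_{x,y\in S}T_{xy}.
\end{equation}
So (1) implies (2), which contains (3). For $S=\{x\}$, Theorem \ref{theo:Signature} and \eqref{eq:Error} show that $T_{xx}=0$. For $S=\{x,y\}$ with $x\ne y$, we then have $\delta(A_S^0)=\frac2nT_{xy}$. Hence (3) implies $T=0$.
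\end{proof}

If $\Gal(F^c/\Q)$ is transitive on the two-element subsets of $X$, then (3) follows from Theorem \ref{theo:Signature}. This recovers the conjecture for $E$ when that group is $S_n$ or $A_n$ \cite[Corollary 5.3]{YY}, or is doubly transitive \cite[Theorem 3.1]{Parenti}.

\subsection{The dihedral case}
We now prove Theorem \ref{theo:Dihedral}, including the sharper form of (3) stated in \cite[Theorem 5.1]{YY}.

\begin{theorem}\label{theo:Sharp}
Let $E$ be of dihedral type. Statements (1), (2) and (3) of Theorem \ref{theo:Dihedral} are equivalent to one another and to
\begin{enumerate}
\item[(4)] Each $\Phi_{\{0,i\}}$ with $1\le i<n/2$ satisfies the Colmez conjecture \eqref{eq:ColmezType}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Dihedral}, statement (1) of Theorem \ref{theo:Dihedral} says that $\delta(\theta_k)=0$ for all $k$ other than $0$ and $n/2$. By \eqref{eq:Sum} and \eqref{eq:Known}, we always have $\delta(\theta_0)=0$ and $\sum_k\delta(\theta_k)=0$. So (1) is equivalent to the vanishing of every $\delta(\theta_k)$, and hence to (2) and (3) by Theorem \ref{theo:General}.

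Clearly (3) implies (4). Conversely, each two-element subset of $\Z/n$ is a translate of some $\{0,i\}$ with $1\le i\le n/2$, and translates give Galois conjugate CM types. So (4) gives $\delta(A_S^0)=0$ for all these subsets, except possibly the translates of $\{0,n/2\}$. The latter share one value of $\delta(A_S^0)$, which is zero because $\sum_{|S|=2}\delta(A_S^0)=0$ by Theorem \ref{theo:Signature}.
\end{proof}

\begin{remark}
In the arXiv version of \cite{YY}, the step from (4) to (1) is made by solving a linear system with matrix $(\zeta_n^{ik}+\zeta_n^{-ik})_{1\le i,k<n/2}$. When $4\mid n$, this matrix kills the indicator vector of the odd $k$, so a further relation is needed there. The proof above covers these $n$ as well.
\end{remark}

\end{document}
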